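\documentclass[10pt]{article}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\Hess}{\mathsf{Hess}}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\Div}{\mathsf{div}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

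\title{Bernstein Property on $\RCD(0,\infty)$ spaces\\ and the optimal one-sided growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that positive entire solutions of the minimal surface equation are constant on every $\RCD(0,\infty)$ space, with no bound on the dimension and no local compactness. More generally, an entire area minimizer is constant as soon as its negative part is $o(\sqrt{r\log\log r})$, and an example shows that this rate is optimal. On $\RCD(K,\infty)$ spaces with $K<0$, the same method gives the sharp dimension-free gradient estimate for positive entire minimal graphs.
\end{abstract}

\noindent{\small\textbf{Keywords}: Minimal surface equation, Liouville theorem, Bakry--\'Emery Ricci curvature.\\
\textbf{Msc2020}: 53A10, 53C21, 53C23.}

\tableofcontents

\section{Introduction}

Following \cite{CMMR}, a space is said to have the \emph{Bernstein Property} if it carries no non-constant positive entire solution of the minimal surface equation. Euclidean spaces have this property by a theorem of Bombieri, De Giorgi and Miranda \cite{BGM}. So do complete manifolds with non-negative Ricci curvature, as shown by Colombo, Magliaro, Mari and Rigoli \cite{CMMR} and by Ding \cite{D1}, whose proof needs only volume doubling and a Poincar\'e inequality. In the non-smooth setting, Cucinotta \cite[Theorem 1]{C1} established the property for $\RCD(0,N)$ spaces with $N<\infty$.

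Positivity can be relaxed to a bound on the negative part of $u$, measured by
\[
M_u(r):=\operatorname*{ess\,sup}_{B_r(p)}\,\max\{-u,0\},
\]
where $p$ is a fixed point. On smooth manifolds with $\Ric\ge0$, solutions are constant if $M_u(r)=O(r/\log r)$ by \cite{CMR}, and if $M_u(r)=o(r)$ by \cite{D2}.

The purpose of this note is to remove the dimension bound from \cite[Theorem 1]{C1}, and to find the exact growth condition in the resulting class of spaces. We work with area minimizers (Definition \ref{Dmin}). These include the Sobolev solutions of the minimal surface equation, but they are not assumed to be continuous or locally bounded.

\begin{mainthm}\label{T1}
Let $(\X,\sd,\m)$ be an $\RCD(0,\infty)$ space and let $u$ be an area minimizer on $\X$. If $u$ is positive, then it is constant. The same conclusion holds whenever
\[
M_u(r)=o\big(\sqrt{r\log\log r}\big)\qquad\text{as } r\to\infty .
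\]
\end{mainthm}

The class $\RCD(0,\infty)$ contains all $\RCD(0,N)$ spaces, complete gradient steady Ricci solitons, and Hilbert spaces with log-concave probability measures. Its members need not be doubling or locally compact.

\begin{remark*}
The proofs in \cite{D1,C1} go through a scale-invariant Harnack inequality, and this route is closed when $N=\infty$. Consider the $\RCD(0,\infty)$ space $(\R,|\cdot|,e^xdx)$. The function $e^{-x}$ is positive and harmonic, so the linear analogue of Theorem \ref{T1} is false. The analogue for perimeter minimizing sets is false as well: the grim reaper region $\{(x,z):|z|<\pi/2,\ x>-\log\cos z\}$ lies in a slab, and it is calibrated by the field equal to $(\cos z,-\sin z)$ for $|z|\le\pi/2$ and to $(0,-\operatorname{sign}z)$ elsewhere.
\end{remark*}

The growth condition in Theorem \ref{T1} cannot be improved, not even by allowing a small constant.

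\begin{mainthm}\label{T2}
There is a closed convex set $\Omega\subset\R^2$ such that, for every $\epsilon>0$, the $\RCD(0,\infty)$ space $(\Omega,|\cdot|,e^xdx\,dy)$ carries a non-constant area minimizer $u$ with
\[
\limsup_{r\to\infty}\frac{\|u\|_{\sL^\infty(B_r(p))}}{\sqrt{r\log\log r}}\le\epsilon .
\]
\end{mainthm}

When the curvature bound is negative, rigidity is replaced by a gradient estimate. For $\kappa>0$, define
\begin{equation}\label{EU}
U(x):=\int_x^\infty\frac{dy}{\sqrt{e^{\kappa^2y^2}-1}},\qquad \Theta(U(x)):=\arctan|U'(x)|\qquad(x>0).
\end{equation}
The function $U$ is a decreasing bijection of $(0,\infty)$, and $\Theta$ is an increasing bijection from $(0,\infty)$ onto $(0,\pi/2)$.

\begin{mainthm}\label{T3}
Let $(\X,\sd,\m)$ be an $\RCD(-\kappa^2,\infty)$ space and let $u\geq0$, $u\not\equiv0$, be an area minimizer on $\X$. Then $U^{-1}\circ u$ has a $1$-Lipschitz representative. In particular $\min\{u,T\}$ is Lipschitz for every $T$, and
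\[
|\nabla u|\le\tan\Theta(u),\qquad \sqrt{1+|\nabla u|^2}\le e^{\kappa u}\qquad\m\text{-a.e.}
\]
The first bound is optimal at every value of $u$.
\end{mainthm}

On smooth unweighted manifolds, the second and weaker bound is the global gradient estimate of \cite{CMMR}. Our results have the following smooth consequence, which frees \cite[Theorem 2]{C1} from its dimensional hypothesis.

\begin{mainthm}\label{T4}
Let $(\mathsf M,g,e^{-V}\mathsf{Vol}_g)$ be a complete connected weighted manifold whose boundary is empty or convex. Let $u\in C^\infty(\mathsf M)$ have zero normal derivative on $\partial\mathsf M$ and solve $\Div\big(e^{-V}\nabla u/\sqrt{1+|\nabla u|^2}\big)=0$.
\begin{enumerate}
\item If $\Ric+\Hess\, V\ge0$ and $M_u(r)=o(\sqrt{r\log\log r})$, then $u$ is constant.
\item If $\Ric+\Hess\, V\ge-\kappa^2$ and $u>0$, then $|\nabla u|\le\tan\Theta(u)$.
\end{enumerate}
\end{mainthm}

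Theorem \ref{T1} is optimal for the class $\RCD(0,\infty)$, but not for its finite dimensional subclasses. On $\RCD(0,N)$ spaces our proof allows $M_u(r)=o(r\sqrt{\log\log r/\log r})$ (Remark \ref{RN}). It does not reach the rate $o(r)$ known for smooth manifolds from \cite{D2}.

We now describe the proofs. On a smooth minimal graph the height $u$ is harmonic, and the angle $\vt=\arctan|\nabla u|$ satisfies $\Delta\vt\ge-\kappa^2\sin\vt\cos\vt$. Hence $\vt$ can be compared with concave functions of the height. Combining the Jacobi equation with a function of the height is a classical idea (see \cite{Kor}), and its use together with an integral maximum principle and a volume bound comes from \cite{CMMR}.

In our setting there is no regularity theory to justify such a computation, and the main work is to find a substitute. We approximate $u$ by solutions of uniformly elliptic problems, to which the Bochner inequality applies (see \cite{BV,SV} for related second order estimates). For these problems a modified angle is a subsolution. The modified angle is unbounded, but the error it produces is controlled exactly by the energy of the regularizing term, which tends to zero. In the limit we obtain a measure on the three dimensional space of distances, heights and angles, which satisfies a Caccioppoli inequality (Theorem \ref{TJ}).

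The rest of the argument uses only this measure. We introduce an artificial time variable and apply an integrated maximum principle with a Gaussian weight, as in Grigor'yan's criterion for stochastic completeness \cite{Gri}. The barriers for Theorems \ref{T1} and \ref{T2} are mixtures of exponentials, a device borrowed from the work of Robbins and Siegmund on the law of the iterated logarithm \cite{RS}. Heuristically, Brownian motion on the graph moves away at most at linear speed, while its height is a martingale. This is the source of the rate $\sqrt{r\log\log r}$.

Section \ref{S2} collects preliminaries. The approximation is constructed in Section \ref{S3}, the inequality for the angle is proved in Section \ref{S4}, and Theorems \ref{T1}--\ref{T4} are deduced in Section \ref{S5}.

\section{Preliminaries}\label{S2}

Throughout, $(\X,\sd)$ is complete and separable, $\m$ has full support and is finite on bounded sets, and $(\X,\sd,\m)$ is an $\RCD(-\kappa^2,\infty)$ space with $\kappa\ge0$ (see \cite{AGS,AGMR}). We fix $p\in\X$ and write $B_r:=B_r(p)$ and $B_\infty:=\X$. We denote by $\Lip_{bs}(\X)$ the Lipschitz functions with bounded support, and by $\sL(f)$ the Lipschitz constant of $f$. Integrals without a specified domain or measure are over $\X$ and with respect to $\m$.

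\subsection{Calculus on $\RCD(K,\infty)$ spaces}

The space $\W^{1,2}(\X)$ is Hilbert, and $\Lip_{bs}(\X)$ is dense in it. Gradients are elements of the tangent module of \cite{Gig}. They are local and obey the chain and Leibniz rules. A function $f\in\W^{1,2}(\X)$ with $|\nabla f|\le L$ has an $L$-Lipschitz representative. The heat flow $P_t=e^{t\Delta}$ is a symmetric Markov semigroup and maps $\sL^2\cap\sL^\infty$ to Lipschitz functions \cite{AGS,AGMR}. By \cite{Sav},
\begin{equation}\label{EBE}
|\nabla P_tf|\le e^{\kappa^2t}P_t|\nabla f|\qquad\text{for } f\in\W^{1,2}(\X).
\end{equation}

\begin{lemma}\label{Lvol}
There are $C,b>0$ such that $\m(B_r)\le Ce^{br^2}$ for all $r>0$. If $\kappa=0$, one can arrange that $\m(B_r)\le Ce^{br}$.
\end{lemma}
\begin{proof}
The first bound is \cite[Theorem 4.24]{St}. Let $\kappa=0$ and $r\geq1$. Join the normalized restrictions of $\m$ to $B_1$ and to $B_r$ by a Wasserstein geodesic along which the entropy is convex. At time $1/r$ the geodesic is concentrated on $B_4$. By Jensen's inequality,
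\[
\log\m(B_4)\ge(1-r^{-1})\log\m(B_1)+r^{-1}\log\m(B_r).\qedhere
\]
\end{proof}

\begin{lemma}\label{Lclosure}
Let $w\in\sL^\infty(\X)$ and $L\ge0$. Suppose that for every $r>0$ there are $w_i\in\W^{1,2}(\X)+\R$ with $w_i\to w$ in $\sL^1(B_r)$ and $\int_{B_r}(|\nabla w_i|-L)_+\to0$. Then $w$ has an $L$-Lipschitz representative.
\end{lemma}
\begin{proof}
Take the sequence relative to $B_{2r}$ and truncate it so that $|w_i|\le\|w\|_\infty$. Let $\eta:\X\to[0,1]$ be $r^{-1}$-Lipschitz, equal to $1$ on $B_r$ and to $0$ outside $B_{2r}$. Then $|\nabla(\eta w_i)|\le L'+h_i$, where $L':=L+\|w\|_\infty/r$ and $h_i\to0$ in $\sL^1(\X)$. Since $\eta w_i\to\eta w$ in $\sL^2$, we have $P_t(\eta w_i)\to P_t(\eta w)$ in $\W^{1,2}$ for $t>0$. By \eqref{EBE}, $P_t(\eta w)$ is $e^{\kappa^2t}L'$-Lipschitz. Let $t\to0$ and then $r\to\infty$.
\end{proof}

We recall the second order calculus of \cite[Theorem 3.3.8, Corollary 3.3.9, Proposition 3.3.22]{Gig}. Every $f\in D(\Delta)$ has a symmetric Hessian, depending linearly on $f$, whose Hilbert--Schmidt norm satisfies
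\begin{equation}\label{EHess}
\int|\Hess f|^2\le\int(\Delta f)^2+\kappa^2|\nabla f|^2 .
\end{equation}
A test function is a bounded Lipschitz $f\in D(\Delta)$ with $\Delta f\in\W^{1,2}$. For such $f$ we have $|\nabla f|^2\in\W^{1,2}$ and $\nabla|\nabla f|^2=2\Hess f(\nabla f)$. Moreover, for every non-negative $\theta\in\W^{1,2}\cap\sL^\infty$,
\begin{equation}\label{EBoch}
\int\theta|\Hess f|^2\le\int\theta\big((\Delta f)^2+\kappa^2|\nabla f|^2\big)+\nabla\theta\cdot\big(\Delta f\,\nabla f-\Hess f(\nabla f)\big).
\end{equation}

\begin{lemma}\label{LBoch}
Let $v\in D(\Delta)\cap\sL^\infty$ and $s:=|\nabla v|$. Set $e:=\nabla v/s$ on $\{s>0\}$ and $e:=0$ elsewhere. Then $s\in\W^{1,2}$ and $\nabla s=\Hess\, v(e)$. Moreover, \eqref{EBoch} holds for $f=v$ if $\theta$ also vanishes on $\{s>k\}$ for some $k>0$.
\end{lemma}
\begin{proof}
The functions $v_n:=P_{1/n}v$ are test functions. By \eqref{EHess}, their gradients, Laplacians and Hessians converge in $\sL^2$ to those of $v$. Put $s_n:=|\nabla v_n|$. For $\sigma>0$, the function $\sqrt{s_n^2+\sigma^2}-\sigma$ has gradient $\Hess\, v_n(\nabla v_n)/\sqrt{s_n^2+\sigma^2}$. Letting $n\to\infty$ and then $\sigma\to0$ proves the first claim.

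Let $h:[0,\infty)\to[0,1]$ be smooth, compactly supported and equal to $1$ on $[0,k]$. Apply \eqref{EBoch} to $v_n$ with the weight $\theta h(s_n)$. The vector field $\nabla v_n$ is uniformly bounded where $h(s_n)$ or $h'(s_n)$ is non-zero. Thus each term is a product of two factors converging in $\sL^2$ and a uniformly bounded factor converging in measure. We may therefore pass to the limit, and $\theta h(s)=\theta$.
\end{proof}

\subsection{Area minimizers}

For an open ball $B$ and $u\in\sL^1(B)$, the relaxed area is
\[
\A(u,B):=\inf\Big\{\liminf_{n\to\infty}\int_B\sqrt{1+|\nabla f_n|^2}:\ f_n\in\Lip_{bs}(\X),\ f_n\to u\text{ in }\sL^1(B)\Big\}.
\]

\begin{definition}\label{Dmin}
A function $u:\X\to\R$ is an \emph{area minimizer} on $\X$ if the following holds for every ball $B$. We have $u\in\sL^1(B)$ and $\A(u,B)<\infty$, and $\A(u,B)\le\A(w,B)$ for each $w\in\sL^1(B)$ that agrees with $u$ outside a concentric ball of smaller radius.
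\end{definition}

On $\RCD(K,N)$ spaces with $N<\infty$, the solutions considered in \cite{C1} are area minimizers. Indeed, by \cite[Section 3]{C1} they are locally bounded and have perimeter minimizing epigraphs, and by \cite[Theorems 2 and 3]{C2} this perimeter equals $\A$. Hence Theorem \ref{T1} contains \cite[Theorem 1]{C1}.

In general, we write $u\in\W^{1,1}_{loc}(\X)$ if there is a vector field $\nabla u$ such that, for every ball $B$, one can find $f_n\in\Lip_{bs}(\X)$ with $\int_B|f_n-u|+|\nabla f_n-\nabla u|\to0$.

\begin{proposition}\label{Pweak}
Let $u\in\W^{1,1}_{loc}(\X)$ and $W:=\sqrt{1+|\nabla u|^2}$. If $\int\nabla u\cdot\nabla\phi/W=0$ for all $\phi\in\Lip_{bs}(\X)$, then $u$ is an area minimizer.
\end{proposition}
\begin{proof}
Let $B$ and $w$ be as in Definition \ref{Dmin}, and put $Z:=\nabla u/W$. Let $\eta:\X\to[0,1]$ be Lipschitz, supported in $B$, and equal to $1$ on $\{w\ne u\}$. For $f\in\Lip_{bs}(\X)$, the Cauchy--Schwarz inequality and the equation give
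\[
\int_B\sqrt{1+|\nabla f|^2}\ge\int\eta\,(W^{-1}+Z\cdot\nabla f)=\int\eta W^{-1}-fZ\cdot\nabla\eta .
\]
As $f\to w$ in $\sL^1(B)$, the right hand side tends to $\int\eta W^{-1}-uZ\cdot\nabla\eta$, which equals $\int\eta W$ by the equation. Letting $\eta\uparrow1_B$ we get $\A(w,B)\ge\int_BW\ge\A(u,B)$.
\end{proof}

\section{Approximation of area minimizers}\label{S3}

Given $\eps\in(0,1)$, we use the following functions of $s\ge0$:
\[
W:=\sqrt{1+s^2},\qquad F:=W-1,\qquad\Psi:=\eps+W^{-1}.
\]

\begin{proposition}\label{Papprox}
Let $u$ be an area minimizer, let $1\le R<\infty$, and suppose that $u\ge0$ a.e.\ on $B_{R+2}$. For every $\delta\in(0,1)$ there are $\eps,\lambda\in(0,\delta)$, non-negative functions $f\in\Lip_{bs}(\X)$ and $v\in D(\Delta)\cap\sL^\infty$, and $g\in\sL^2$, such that $g=\lambda(v-f)$ on $B_R$,
\begin{equation}\label{EEL}
\int\Psi(|\nabla v|)\nabla v\cdot\nabla\phi=-\int g\phi\qquad\text{for all }\phi\in\W^{1,2}(\X),
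\end{equation}
and
\begin{equation}\label{Esmall}
\int_{B_R}|v-u|+\lambda\int_{B_R}|\nabla f|+\eps\int|\nabla v|^2+\eps\,\sL(f)^2\le\delta .
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: a consequence of minimality.} Let $B:=B_{R+2}$. Choose $f_n\in\Lip_{bs}(\X)$ with $f_n\to u$ in $\sL^1(B)$ and $\int_BW(|\nabla f_n|)\to\A(u,B)$. By truncation we may take $f_n\ge0$. Let $\eta:\X\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $B_R$ and to $0$ outside $B_{R+1}$. Along a subsequence, $\int\eta F(|\nabla f_n|)$ converges to some $E$.

For $w\in\Lip_{bs}(\X)$, since $F$ is convex, increasing and $1$-Lipschitz,
\begin{equation}\label{Eglue}
F\big(|\nabla(\eta w+(1-\eta)f_n)|\big)\le\eta F(|\nabla w|)+(1-\eta)F(|\nabla f_n|)+|\nabla\eta||w-f_n| .
\end{equation}
Comparing $u$ with $\eta w+(1-\eta)u$, we obtain
\begin{equation}\label{Emin}
E\le\int\eta F(|\nabla w|)+\int|\nabla\eta||w-u| .
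\end{equation}
By density, \eqref{Emin} holds for all $w\in\W^{1,2}(\X)$.

\emph{Step 2: construction.} Fix small numbers $\lambda,\sigma>0$. Take $f:=f_n$ with $n$ so large that
\[
\int_B|f-u|\le\sigma,\qquad\int\eta F(|\nabla f|)\le E+\sigma,\qquad\int_B|\nabla f|\le\A(u,B)+1 .
\]
Then take $\eps\in(0,\sigma)$ with $\eps\int|\nabla f|^2+\eps\,\sL(f)^2\le\sigma$. For $L\ge1$, let $\Lambda:=\lambda$ on $B_R$ and $\Lambda:=L$ elsewhere. Let $v_L$ minimize in $\W^{1,2}(\X)$ the continuous, strictly convex and coercive functional
\[
J(w):=\int F(|\nabla w|)+\frac\eps2|\nabla w|^2+\frac\Lambda2(w-f)^2 .
\]
By truncation, $0\le v_L\le\sup f$. The Euler--Lagrange equation is \eqref{EEL} with $g=\Lambda(v_L-f)$.

Since $J(v_L)\le J(f)$, the family $(v_L)$ is bounded in $\W^{1,2}$, and $v_L\to f$ in $\sL^2(\X\setminus B_R)$ as $L\to\infty$. By weak lower semicontinuity and locality, for $L$ large the function $v:=v_L$ satisfies
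\[
\int(1-\eta)F(|\nabla v|)\ge\int(1-\eta)F(|\nabla f|)-\sigma,\qquad\int|\nabla\eta||v-u|\le2\sigma .
\]
Together with \eqref{Emin}, this gives $\int F(|\nabla v|)\ge\int F(|\nabla f|)-4\sigma$. Now $J(v)\le J(f)$ yields
\[
\eps\int|\nabla v|^2+\lambda\int_{B_R}(v-f)^2\le9\sigma .
\]
Choosing first $\lambda$ and then $\sigma$ small enough, we get \eqref{Esmall}.

\emph{Step 3: $v\in D(\Delta)$.} We use a classical device from the theory of monotone operators \cite{Bre}; for the behaviour of the area under the heat flow, compare \cite{C2}. Since $F(cs)\le c^2F(s)$ for $c\ge1$, \eqref{EBE} and Jensen's inequality give $\int F(|\nabla P_tv|)\le e^{2\kappa^2t}\int F(|\nabla v|)$. By convexity, for $t\in(0,1]$,
\[
\int\frac{\nabla v\cdot\nabla(v-P_tv)}{W(|\nabla v|)}\ge\int F(|\nabla v|)-F(|\nabla P_tv|)\ge-Ct .
\]
Put $D_t:=t^{-1}\int\nabla v\cdot\nabla(v-P_tv)$. The spectral theorem gives $\|v-P_tv\|_2^2\le t^2D_t$. Testing \eqref{EEL} with $v-P_tv$, we find $\eps D_t\le C+\|g\|_2\sqrt{D_t}$. Thus $D_t$ stays bounded as $t\to0$. By the spectral theorem again, $v\in D(\Delta)$.
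\end{proof}

\section{Subharmonicity of the angle on a minimal graph}\label{S4}

\subsection{The regularized angle}

Let $\eps,\lambda,f,v,g$ be given by Proposition \ref{Papprox}, and let $s,e$ be as in Lemma \ref{LBoch}. We introduce
\[
\Psi_1:=\Psi+s\Psi'=\eps+W^{-3},\qquad\omega:=\frac{\Psi^2}{\Psi_1},\qquad\gamma(s):=\int_0^s\frac{\Psi_1(\tau)}{\Psi(\tau)}\,d\tau .
\]
We have $\gamma'-W^{-2}=\eps(1-W^{-2})/\Psi$, and $\Psi$ is decreasing. Using also the Cauchy--Schwarz inequality, we get
\begin{equation}\label{Egamma}
0\le\gamma(s)-\arctan s\le\frac{\eps s}{\Psi},\qquad\Psi\le\omega\le\min\Big\{\eps+W,\ \frac{\Psi^2}{\eps}\Big\}.
\end{equation}
From now on these functions are evaluated at $s=|\nabla v|$. For vector fields $Y,Z$, write $Y^\perp:=Y-(Y\cdot e)e$ and
\[
\fa(Y,Z):=\Psi\,(Y\cdot e)(Z\cdot e)+\omega\,Y^\perp\cdot Z^\perp .
\]
This non-negative form has bounded coefficients. For $\eps=0$ it would be the integrand of the Dirichlet form of the graph of $v$, and $\gamma(s)$ would be the angle.

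\begin{lemma}\label{Lsub}
If $\psi\in\W^{1,2}(\X)$ is non-negative and vanishes outside $B_R$, then
\begin{equation}\label{Esub}
\int\fa(\nabla\gamma(s),\nabla\psi)\le\int\psi\,\big(\kappa^2\Psi s+\lambda(|\nabla f|-s)_+\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $\fa(\nabla\gamma(s),Z)=\fb(\nabla s,Z)$, where
\[
\fb(Y,Z):=\Psi\,Y\cdot Z+s\Psi'(Y\cdot e)(Z\cdot e)=\Psi_1(Y\cdot e)(Z\cdot e)+\Psi\,Y^\perp\cdot Z^\perp .
\]
Both sides of \eqref{Esub} are continuous in $\psi\in\W^{1,2}$. So we may assume that $\psi$ is bounded and, after multiplying it by a cut-off function of $s$, that it vanishes on $\{s>k\}$ for some $k$.

We may also assume that $\psi$ vanishes on $\{s<s_0\}$ for some $s_0>0$. Indeed, let $h$ be Lipschitz and non-decreasing, with $h=0$ on $[0,s_0]$ and $h=1$ on $[2s_0,\infty)$. Then $\fb(\nabla s,\nabla(h(s)\psi))\ge h(s)\fb(\nabla s,\nabla\psi)$. Since $\nabla s=0$ on $\{s=0\}$, the general case follows on letting $s_0\to0$.

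Put $\chi:=\psi/\max\{s,s_0\}$, so that $\psi=s\chi$, and put $\theta:=\chi\Psi$. By Lemma \ref{LBoch},
\begin{equation}\label{EB1}
\int\chi\Psi|\Hess\, v|^2+s\nabla s\cdot\nabla\theta\le\int\Delta v\,(\theta\Delta v+\nabla\theta\cdot\nabla v)+\kappa^2\psi\Psi s .
\end{equation}
Equation \eqref{EEL} means that $g=\Psi\Delta v+\Psi'\nabla s\cdot\nabla v$ a.e. Therefore
\begin{align*}
\Delta v\,(\theta\Delta v+\nabla\theta\cdot\nabla v)&=\Delta v\,(\chi g+\Psi\nabla\chi\cdot\nabla v)\\
&=g\,(\chi\Delta v+\nabla\chi\cdot\nabla v)-s^2\Psi'(\nabla s\cdot e)(\nabla\chi\cdot e).
\end{align*}
Since $\chi$ vanishes outside $B_R$, an integration by parts gives
\[
\int g\,(\chi\Delta v+\nabla\chi\cdot\nabla v)=-\lambda\int\chi\nabla(v-f)\cdot\nabla v\le\lambda\int\psi\,(|\nabla f|-s)_+ .
\]
Thus \eqref{EB1} shows that
\[
\int\chi\big(\Psi|\Hess\, v|^2+s\Psi'|\nabla s|^2\big)+s\,\fb(\nabla s,\nabla\chi)
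\]
is at most the right hand side of \eqref{Esub}. As the Hessian is symmetric and $\nabla s=\Hess\, v(e)$, we have $|\Hess\, v|^2\ge(\nabla s\cdot e)^2+2|(\nabla s)^\perp|^2$. Hence
\[
\Psi|\Hess\, v|^2+s\Psi'|\nabla s|^2\ge\Psi_1(\nabla s\cdot e)^2+(\Psi+\Psi_1)|(\nabla s)^\perp|^2\ge\fb(\nabla s,\nabla s).
\]
Finally, $\chi\fb(\nabla s,\nabla s)+s\fb(\nabla s,\nabla\chi)=\fb(\nabla s,\nabla\psi)$.
\end{proof}

\subsection{Passage to the limit}

We call $\Gamma\in C^2([z_0,\infty))$ \emph{admissible} if it is bounded, non-decreasing and concave, and $\Gamma(T)>\pi/2$ for some $T$. Points of $\mathcal Z:=[0,R)\times[z_0,\infty)\times[0,\pi/2]$ are denoted by $(\rho,z,\vt)$. The coordinates stand for distance from $p$, height and angle.

\begin{thm}\label{TJ}
Let $u$ be an area minimizer, let $R\in[1,\infty]$, and suppose that $u\ge z_0$ a.e.\ on $B_{R+2}$. There are $v_j\in\W^{1,2}(\X)+z_0$, with $v_j\ge z_0$ and $v_j\to u$ in $\sL^1(B_r)$ for every finite $r\le R$, such that the measures
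\[
\nu_j:=\big(\sd(p,\cdot),\,v_j,\,\arctan|\nabla v_j|\big)_\#\Big(\sqrt{1+|\nabla v_j|^2}\;\m|_{B_R}\Big)
\]
converge in duality with $C_c(\mathcal Z)$ to a Radon measure $\nu$ with the following properties.
\begin{enumerate}
\item For all $T\in\R$ and $r>0$ with $r+1\le R$,
\begin{equation}\label{Earea}
\nu(\{\rho<r,\ z<T\})\le\m(B_{r+1}\cap\{u\le T\})+\int_{B_{r+1}}(T-u)_+\,d\m .
\end{equation}
\item For every admissible $\Gamma$ and every $\eta\in C^1_c([0,R))$, setting $\zeta:=(\vt-\Gamma(z))_+$,
\begin{equation}\label{EJ}
\int_{\mathcal Z}\eta(\rho)^2\,\zeta\,\big(-\Gamma''(z)\sin^2\vt-\kappa^2\sin\vt\cos\vt\big)\,d\nu\le\int_{\mathcal Z}\eta'(\rho)^2\,\zeta^2\,d\nu .
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
After a translation, $z_0=0$. Let $v_j$ be given by Proposition \ref{Papprox} with $\delta=1/j$. If $R=\infty$, we apply the proposition with radius $j$. We omit the index $j$, and $o(1)$ refers to $j\to\infty$. We also write $\vt=\arctan s$, so that $s/W=\sin\vt$ and $1/W=\cos\vt$.

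\emph{Proof of (1).} Let $\phi\in\Lip_{bs}(\X)$ be non-negative and vanish outside $B_R$. Test \eqref{EEL} with $\phi\,(T-v)_+$. Using $W\le1+\Psi s^2$, $\Psi s\le1+\eps s$ and $g\le\lambda v$, we get
\[
\int_{\{v<T\}}\phi W\le\int_{\{v<T\}}\phi+\int(T-v)_+(1+\eps s)|\nabla\phi|+\lambda T^2\int\phi .
\]
By \eqref{Esmall}, the measures $\nu_j$ are uniformly bounded on compact subsets of $\mathcal Z$, so a subsequence converges. Taking $\phi$ to be $1$-Lipschitz, equal to $1$ on $B_r$ and to $0$ outside $B_{r+1}$, we obtain \eqref{Earea}.

\emph{Proof of (2).} We keep the symbol $\eta$ for $\eta(\sd(p,\cdot))$, so that $|\nabla\eta|\le|\eta'|$. Put
\[
\xi:=\gamma(s)-\Gamma(v),\qquad\psi:=\eta^2\xi_+\in\W^{1,2}(\X).
\]
Note that $\fa(\nabla v,Z)=\Psi\nabla v\cdot Z$. Test \eqref{EEL} with $\Gamma'(v)\min\{\psi,k\}$ and let $k\to\infty$, using monotone convergence in the term containing $\Gamma''$. This gives
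\[
\int\fa(\nabla\Gamma(v),\nabla\psi)=-\int\psi\,\Gamma''(v)\Psi s^2-\int\psi\,g\,\Gamma'(v).
\]
Where $\psi\neq0$, concavity gives $g\Gamma'(v)\le\lambda v\Gamma'(v)\le\lambda(\Gamma(v)-\Gamma(0))\le C\lambda$. Moreover,
\[
\fa(\nabla\xi,\nabla\psi)\ge-\xi_+^2\,\fa(\nabla\eta,\nabla\eta)\ge-\xi_+^2\,\omega\,\eta'^2 .
\]
Combining these facts with Lemma \ref{Lsub}, we find
\begin{equation}\label{EC}
\int\eta^2\xi_+(-\Gamma''(v))\Psi s^2\le\kappa^2\int\eta^2\xi_+\Psi s+\int\xi_+^2\,\omega\,\eta'^2+\lambda\int\eta^2\xi_+\big((|\nabla f|-s)_++C\big).
\end{equation}
Here and below, $C$ does not depend on $j$.

Write $\zeta=(\vt-\Gamma(v))_+$, which is bounded uniformly in $j$. By \eqref{Egamma}, $\zeta\le\xi_+\le\zeta+\eps s/\Psi$. Hence, for every $\sigma>0$,
\begin{align*}
\xi_+\Psi s^2&\ge\zeta\,W\sin^2\vt,\\
\xi_+\Psi s&\le\zeta\,W\sin\vt\cos\vt+C\eps s+\eps s^2,\\
\xi_+^2\,\omega&\le(1+\sigma)\zeta^2(W+\eps)+(1+\sigma^{-1})\,\eps s^2 .
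\end{align*}
By \eqref{Esmall}, all terms containing $\eps$ on the right hand sides contribute $o(1)$ to \eqref{EC}.

The last term of \eqref{EC} is also $o(1)$. Indeed, $\xi_+\le C+\eps(1+s^2)$, this quantity is at most $C+1+\eps\sL(f)^2$ on $\{s\le|\nabla f|\}$, and \eqref{Esmall} applies again.

What remains are integrals with respect to $\nu_j$ of continuous functions. These have compact support in $\mathcal Z$, because $\zeta=0$ for $z\ge T$ if $\Gamma(T)>\pi/2$. Letting $j\to\infty$ and then $\sigma\to0$ proves \eqref{EJ}.
\end{proof}

\section{Bernstein Property}\label{S5}

\subsection{A comparison principle for the angle}

\begin{lemma}\label{Lcomp}
Let $\nu$ be as in Theorem \ref{TJ}, let $0<t_0<t_1$, and let $r:[t_0,t_1]\to(0,R-1)$ be $C^1$ and non-decreasing. Let $\Gamma\in C^2([z_0,\infty)\times[t_0,t_1])$ be such that each $\Gamma(\cdot,t)$ is admissible, with the same $T$. Set
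\[
\zeta_t:=(\vt-\Gamma(z,t))_+,\qquad S_t:=\supp(\nu)\cap\{\rho\le r(t)+1\}.
\]
Assume that $\zeta_{t_1}=0$ on $S_{t_1}$ and that, for every $t$,
\begin{equation}\label{Esuper}
\partial_t\Gamma\le-\partial_z^2\Gamma\,\sin^2\vt-\kappa^2\sin\vt\cos\vt\qquad\text{on }S_t\cap\{\zeta_t>0\}.
\end{equation}
Then
\[
\int_{\{\rho\le r(t_0)\}}e^{-\rho^2/4t_0}\,\zeta_{t_0}^2\,d\nu\le16\int_{t_0}^{t_1}e^{-r(t)^2/4t}\int_{S_t}\zeta_t^2\,d\nu\,dt .
\]
\end{lemma}
\begin{proof}
Let $\chi\in C^1(\R)$ satisfy $-2\le\chi'\le0$, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Put
\[
\eta:=\chi(\rho-r(t))\,e^{-\rho^2/8t},\qquad I(t):=\int\eta^2\zeta_t^2\,d\nu .
\]
By \eqref{Esuper} and \eqref{EJ},
\[
I'=2\int\eta\,\partial_t\eta\,\zeta_t^2\,d\nu-2\int\eta^2\zeta_t\,\partial_t\Gamma\,d\nu\ge2\int\big(\eta\,\partial_t\eta-(\partial_\rho\eta)^2\big)\zeta_t^2\,d\nu .
\]
Since $r'\ge0$, we have $\eta\,\partial_t\eta\ge\eta^2\rho^2/8t^2$. Also $(\partial_\rho\eta)^2\le\eta^2\rho^2/8t^2+2\chi'^2e^{-\rho^2/4t}$. Thus $I'\ge-16e^{-r(t)^2/4t}\int_{S_t}\zeta_t^2\,d\nu$. Integrate in $t$ and use $I(t_1)=0$.
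\end{proof}

\subsection{Non-negative curvature}

We prove a version of Theorem \ref{T1} that takes the volume growth into account.

\begin{thm}\label{Tgen}
Let $(\X,\sd,\m)$ be an $\RCD(0,\infty)$ space. Let $r(t)$ be a positive non-decreasing $C^1$ function, defined for large $t$, such that
\begin{equation}\label{Erate}
e^{-r(t)^2/4t}\,\m(B_{r(t)+3})\le t^{-6}.
\end{equation}
If $u$ is an area minimizer with $M_u(r(t)+3)=o(\sqrt{t\log\log t})$ as $t\to\infty$, then $u$ is constant.
\end{thm}
\begin{proof}
Note that \eqref{Erate} forces $r(t)\to\infty$. Fix $r_1,A>0$ and $a\in(0,1/10)$, and put $\sigma:=\sin^2a$. Let $n$ be a large integer and set
\[
t_0:=2^n,\qquad t_1:=2^{6n},\qquad T:=2^{2n+1}.
\]
Apply Theorem \ref{TJ} with $R:=r(t_1)+3$ and $z_0:=-M_u(R+2)$. On $[t_0,t_1]$ we have $\log\log t\le2\log n$. So, for $n$ large, $M_u(r(t)+3)\le\sqrt{\sigma t\log n}\le2^{4n}$ on this interval. By \eqref{Earea},
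\begin{equation}\label{Esupp}
z\ge-\sqrt{\sigma t\log n}\quad\text{on }S_t,\qquad\nu(S_t\cap\{z\le T\})\le C2^{4n}\,\m(B_{r(t)+3}).
\end{equation}
Define
\[
H(z,t):=\frac1n\sum_{k=n+1}^{2n}\exp\big(-2^{-k}z-\sigma4^{-k}t\big),\qquad\Gamma:=3a+2(1-H).
\]
Each $\Gamma(\cdot,t)$ is admissible, because $\Gamma(T,t)\ge2(1-e^{-2})>\pi/2$. Moreover $\partial_t\Gamma=-\sigma\,\partial_z^2\Gamma$.

We claim that, for $n$ large,
\begin{equation}\label{EH}
H(z,t)\le1+a\ \text{ on }S_t\ \text{ for all }t\in[t_0,t_1],\qquad H(z,t_1)\le1/10\ \text{ on }S_{t_1}.
\end{equation}
Put $y_k:=2^{-k}\sqrt t$. By \eqref{Esupp}, the $k$-th exponent is at most $y_k\sqrt{\sigma\log n}-\sigma y_k^2$ on $S_t$. This quantity is
\begin{itemize}
\item at most $(\log n)^{-1/2}$ if $y_k\le1/\log n$;
\item non-positive if $y_k\ge\sqrt{\sigma^{-1}\log n}$;
\item at most $\frac14\log n$ in any case.
\end{itemize}
Only $O(\log\log n)$ indices $k$ fall outside the first two cases, uniformly in $t$. Hence
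\[
H\le\exp\big((\log n)^{-1/2}\big)+O(n^{-3/4}\log\log n)\qquad\text{on }S_t,
\]
which gives the first bound in \eqref{EH}. At $t=t_1$ we have $y_k\ge2^n$ for all $k$, which gives the second.

By \eqref{EH}, $\Gamma\ge a$ on $S_t$. Thus $\zeta_t\le\pi/2$ on $S_t$, and $\sin^2\vt\ge\sigma$ on $S_t\cap\{\zeta_t>0\}$, which proves \eqref{Esuper}. Also $\Gamma(z,t_1)>\pi/2$ on $S_{t_1}$. Lemma \ref{Lcomp}, \eqref{Esupp} and \eqref{Erate} now give
\[
\int_{\{\rho\le r(t_0)\}}e^{-\rho^2/4t_0}\zeta_{t_0}^2\,d\nu\le C2^{4n}\int_{2^n}^\infty t^{-6}\,dt\le C2^{-n}.
\]
For $z\le A$ we have $H(z,t_0)\ge\exp(-(A+1)2^{-n})$, so $\Gamma(z,t_0)\le4a$ when $n$ is large. Therefore
\begin{equation}\label{Ebad}
\nu(\{\rho\le r_1,\ z\le A,\ \vt\ge5a\})\le Ca^{-2}2^{-n},
\end{equation}
with $C$ independent of $n$.

Let $w$ and $w_j$ be the truncations of $u$ and $v_j$ at the levels $\pm A$. Then $w_j\to w$ in $\sL^1(B_{r_1})$. The set in \eqref{Ebad} is compact, so
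\[
\limsup_{j\to\infty}\int_{B_{r_1}}|\nabla w_j|\le\tan(5a)\,\m(B_{r_1})+Ca^{-2}2^{-n}.
\]
The right hand side can be made arbitrarily small by choosing first $a$ and then $n$. A diagonal argument shows that $w$ satisfies the hypothesis of Lemma \ref{Lclosure} with $L=0$, so $w$ is constant. As $A$ is arbitrary, $u$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{Lvol}, the function $r(t)=Lt$ satisfies \eqref{Erate} for large $t$ if $L>4b$. Apply Theorem \ref{Tgen}.
\end{proof}

\begin{remark}\label{RN}
If $\m(B_r)$ grows polynomially, as it does on $\RCD(0,N)$ spaces, then \eqref{Erate} holds with $r(t)=\sqrt{Lt\log t}$ and $L$ large. In this case $u$ is constant whenever $M_u(r)=o(r\sqrt{\log\log r/\log r})$.
\end{remark}

\subsection{Negative curvature bounds}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{EU}, $\sin\Theta(U(x))=e^{-\kappa^2x^2/2}$ and $U'=-\tan\Theta(U)$. Differentiating, we find
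\begin{equation}\label{ETheta}
\Theta'=\kappa^2U^{-1}=\kappa\sqrt{\log(1+\cot^2\Theta)},\qquad\Theta''=-\kappa^2\cot\Theta .
\end{equation}
Apply Theorem \ref{TJ} with $R=\infty$ and $z_0=0$. For $a>0$, the function
\[
\Gamma_a(z):=\Theta(z+a)+a(1-e^{-z})
\]
is admissible. Fix $T$ with $\Gamma_a(T)>\pi/2$. If $\Gamma_a(z)<\vt\le\pi/2$, then $z<T$ and $\cot\vt\le\cot\Theta(z+a)$. By \eqref{ETheta}, at such points
\begin{equation}\label{Estrict}
-\Gamma_a''(z)\sin^2\vt-\kappa^2\sin\vt\cos\vt\ge c:=ae^{-T}\sin^2\Theta(a)>0 .
\end{equation}

Let $l$ be the supremum of $\vt-\Gamma_a(z)$ on $\supp(\nu)$, and suppose that $l>0$. Choose $\delta>0$ with $c\delta\le l$ and $8b\delta<1$, where $b$ is given by Lemma \ref{Lvol}. On $[t_0,t_1]:=[\delta,2\delta]$, consider a constant radius $r$ and the function
\[
\Gamma(z,t):=\Gamma_a(z)+l-c(2\delta-t)\ \ge\ \Gamma_a(z).
\]
By \eqref{Estrict} and the definition of $l$, Lemma \ref{Lcomp} applies. Together with \eqref{Earea}, it gives
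\[
\int_{\{\rho\le r\}}e^{-\rho^2/4\delta}\big(\vt-\Gamma_a(z)-l+c\delta\big)_+^2\,d\nu\le Ce^{-r^2/8\delta}\,\m(B_{r+3}),
\]
with $C$ independent of $r$. The right hand side tends to $0$ as $r\to\infty$. Hence $\vt-\Gamma_a(z)\le l-c\delta$ on $\supp(\nu)$, a contradiction. So $l\le0$, and letting $a\to0$ we obtain
\begin{equation}\label{Eangle}
\vt\le\Theta(z)\qquad\text{on }\supp(\nu)\cap\{z>0\}.
\end{equation}

Given $0<z_1<z_2$, let $h(z):=U^{-1}(\max\{z_1,\min\{z,z_2\}\})$. Then $|h'|=\cot\Theta$ on $(z_1,z_2)$, and for every $r>0$
\[
\limsup_{j\to\infty}\int_{B_r}\big(|\nabla h(v_j)|-1\big)_+\le\int_{\{\rho\le r,\ z_1\le z\le z_2\}}\big(\cot\Theta(z)\sin\vt-\cos\vt\big)_+\,d\nu=0
\]
by \eqref{Eangle}. By Lemma \ref{Lclosure}, $h(u)$ is $1$-Lipschitz. Let $z_1\to0$ and $z_2\to\infty$. Since $u\not\equiv0$ and $U^{-1}(0^+)=\infty$, we find that $u>0$ a.e.\ and that $U^{-1}\circ u$ is $1$-Lipschitz.

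As $|U'|$ is decreasing, $\min\{u,T\}$ is Lipschitz for every $T$. The chain rule gives $|\nabla u|\le\tan\Theta(u)$. By \eqref{ETheta} we have $\Theta'\le\kappa\cot\Theta$, so that $-\log\cos\Theta(z)\le\kappa z$. This gives the second bound.

For optimality, consider the $\RCD(-\kappa^2,\infty)$ space $(\R,|\cdot|,e^{\kappa^2x^2/2}dx)$. For $q>1$, let
\[
u_q(x):=\int_x^\infty\big(q\,e^{\kappa^2y^2}-1\big)^{-1/2}\,dy .
\]
Then $e^{\kappa^2x^2/2}u_q'/\sqrt{1+u_q'^2}=-q^{-1/2}$, so $u_q$ is a positive entire solution of the minimal surface equation. As $q\downarrow1$, we have $u_q\to U$ in $C^1_{loc}((0,\infty))$. Hence, for each $z>0$, the slope of $u_q$ at the point where $u_q=z$ tends to $\tan\Theta(z)$ in absolute value.
\end{proof}

\subsection{Optimality of the growth rate}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: the domain.} Let $d\mu:=d\alpha/(\alpha\log^2\alpha)$ on $(0,1/4)$. This measure has mass $1/\log4<1$. Set
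\[
\Phi(x,y):=\int\cosh(\alpha y)\,e^{-2\alpha^2x}\,d\mu(\alpha),\qquad\Omega:=\{\Phi\le1\}.
\]
The function $\Phi$ is smooth, convex and even in $y$, and $\Phi_x<0$. So $\Omega$ is a closed convex set with smooth boundary, symmetric in $y$, and it contains $p:=(0,0)$ in its interior. With the log-concave measure $\m:=e^xdx\,dy$, it is an $\RCD(0,\infty)$ space. The sets $\Omega_j:=\Omega\cap\{x<j\}$ are bounded.

For large $x$, put $\alpha_0:=\sqrt{x^{-1}\log\log x}$. Integrating only over $[\alpha_0,2\alpha_0]$, we see that on $\Omega$
\[
1\ge\Phi(x,y)\ge c\,(\log x)^{-2}\exp\big(\alpha_0|y|-8\log\log x\big).
\]
Therefore
\begin{equation}\label{Ewidth}
|y|\le11\sqrt{x\log\log x}\qquad\text{for }(x,y)\in\Omega\text{ with }x\text{ large}.
\end{equation}

\emph{Step 2: barriers.} Fix $\epsilon\in(0,1]$. On $\Omega^+:=\Omega\cap\{y\ge0\}$, define
\[
h(x,y):=\int_0^y(1-\Phi(x,\tau))\,d\tau,\qquad\underline u:=\epsilon h,\qquad\overline u:=\epsilon y .
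\]
Both barriers vanish on $\{y=0\}$, and $0<\underline u\le\overline u$ for $y>0$. Put
\[
S:=\Phi_y=\int\alpha\sinh(\alpha y)e^{-2\alpha^2x}d\mu\in[0,1/4].
\]
Using $\alpha<1/4$ and $\Phi\le1$, we compute
\[
h_x=2S,\qquad h_y=1-\Phi\in[0,1],\qquad h_{yy}=-S,\qquad-\tfrac14S\le h_{xx}\le0,\qquad0\le h_{xy}\le\tfrac18 .
\]
With $W:=\sqrt{1+|\nabla\underline u|^2}$, it follows that
\begin{align*}
\frac{W}{\epsilon e^{x}}\,\Div\Big(\frac{e^x\nabla\underline u}{W}\Big)&=h_x+\Big(1-\frac{\epsilon^2h_x^2}{W^2}\Big)h_{xx}+\Big(1-\frac{\epsilon^2h_y^2}{W^2}\Big)h_{yy}-\frac{2\epsilon^2h_xh_yh_{xy}}{W^2}\\
&\ge\big(2-\tfrac14-1-\tfrac12\big)S\ge0 .
\end{align*}
On $\partial\Omega\cap\Omega^+$, the vector $\nabla\Phi$ is an outer normal, and
\[
\nabla\underline u\cdot\nabla\Phi=2\epsilon S\Phi_x\le0,\qquad\nabla\overline u\cdot\nabla\Phi=\epsilon S\ge0 .
\]
The function $\overline u$ solves the weighted minimal surface equation in the interior.

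Let $w$ be Lipschitz on $\Omega^+$, zero on $\{y=0\}$, and between the barriers for $x\ge j-1$. We claim that truncating $w$ at the barriers does not increase its weighted area in $\Omega_j\cap\Omega^+$. Indeed, put $\phi:=(\underline u-w)_+$. By convexity, the divergence theorem and the inequalities above,
\[
\int_{\{\phi>0\}}\big(\sqrt{1+|\nabla w|^2}-W\big)\,d\m\ge-\int_{\Omega^+}\frac{\nabla\underline u\cdot\nabla\phi}{W}\,d\m\ge0 .
\]
The same argument with $(w-\overline u)_+$ applies to the upper barrier.

\emph{Step 3: the minimizer.} Let $\mathcal K$ be the set of Lipschitz functions on $\Omega$ that are odd in $y$ and lie between the barriers on $\Omega^+$. Put $J_j(w):=\int_{\Omega_j}\sqrt{1+|\nabla w|^2}\,d\m$, and choose $u_j\in\mathcal K$ with $J_j(u_j)\le\inf_{\mathcal K}J_j+1/j$.

Then $J_j(u_j)\le J_j(w)+1/j$ for \emph{every} Lipschitz $w$ that equals $u_j$ on $\{x\ge j-1\}$. This is because passing to the odd part of $w$ does not increase $J_j$, by convexity, and neither does the truncation of Step 2.

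Let $f,\eta\in\Lip_{bs}(\Omega)$ with $0\le\eta\le1$. Taking $w=\eta f+(1-\eta)u_j$ and arguing as in \eqref{Eglue}, we get for large $j$
\begin{equation}\label{Eex}
\int\eta\sqrt{1+|\nabla u_j|^2}\le\int\eta\sqrt{1+|\nabla f|^2}+\int|\nabla\eta||f-u_j|+\frac1j .
\end{equation}
Since $|u_j|\le|y|$, the choice $f=0$ bounds $u_j$ in $\mathsf{BV}$ on every ball of $\Omega$. So a subsequence converges in $\sL^1$ on bounded sets to a function $u$.

Let $B$ be a ball, and let $w\in\sL^1(B)$ agree with $u$ outside a smaller concentric ball $B'$. In \eqref{Eex}, take $\eta$ supported in $B$ and equal to $1$ on $B'$. Let $j\to\infty$, and then let $f$ run through a sequence realizing $\A(w,B)$. This gives $\A(u,B')\le\A(w,B)$. Balls of $\Omega$ are bounded convex planar sets, on which $\A$ is the classical weighted area of a $\mathsf{BV}$ function. Thus $\A(u,B')\to\A(u,B)<\infty$ as $B'\uparrow B$, and $u$ is an area minimizer.

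The function $u$ is odd in $y$ and positive for $y>0$, so it is not constant. It satisfies $|u|\le\epsilon|y|$. By \eqref{Ewidth}, the upper limit in the statement is at most $11\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

\subsection{Weighted manifolds}

\begin{proof}[Proof of Theorem \ref{T4}]
A complete weighted manifold with empty or convex boundary and $\Ric+\Hess\, V\ge K$ is an $\RCD(K,\infty)$ space; see \cite{St} for the boundaryless case and \cite[Theorem 2.4]{Han} in general. The function $u$ is Lipschitz on bounded sets, so it belongs to $\W^{1,1}_{loc}(\mathsf M)$. By the divergence theorem and the boundary condition, it satisfies the hypothesis of Proposition \ref{Pweak}. It is therefore an area minimizer, and Theorems \ref{T1} and \ref{T3} apply.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AGMR} L.~Ambrosio, N.~Gigli, A.~Mondino, T.~Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. 367 (2015).
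\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).
\bibitem{BV} L.~Benatti, I.~Y.~Violo, \emph{Second-order estimates for the $p$-Laplacian in RCD spaces}, arXiv:2401.09982.
\bibitem{BGM} E.~Bombieri, E.~De Giorgi, M.~Miranda, \emph{Una maggiorazione a priori relativa alle ipersuperfici minimali non parametriche}, Arch. Rational Mech. Anal. 32 (1969).
\bibitem{Bre} H.~Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{CMMR} G.~Colombo, M.~Magliaro, L.~Mari, M.~Rigoli, \emph{Bernstein and half-space properties for minimal graphs under Ricci lower bounds}, Int. Math. Res. Not. (2022), no.~23.
\bibitem{CMR} G.~Colombo, L.~Mari, M.~Rigoli, \emph{On minimal graphs of sublinear growth over manifolds with non-negative Ricci curvature}, arXiv:2310.15620.
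\bibitem{C1} A.~Cucinotta, \emph{Minimal Surface Equation and Bernstein Property on RCD spaces}, arXiv:2403.02406.
\bibitem{C2} A.~Cucinotta, \emph{Convergence of the area functional on spaces with lower Ricci bounds and applications}, arXiv:2405.11938.
\bibitem{D1} Q.~Ding, \emph{Liouville-type theorems for minimal graphs over manifolds}, Anal. PDE 14 (2021).
\bibitem{D2} Q.~Ding, \emph{Liouville theorem for minimal graphs over manifolds of nonnegative Ricci curvature}, arXiv:2401.03394.
\bibitem{Gig} N.~Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018).
\bibitem{Gri} A.~Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999).
\bibitem{Han} B.-X.~Han, \emph{Measure rigidity of synthetic lower Ricci curvature bound on Riemannian manifolds}, Adv. Math. 373 (2020).
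\bibitem{Kor} N.~Korevaar, \emph{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. 45, Part 2 (1986).
\bibitem{RS} H.~Robbins, D.~Siegmund, \emph{Boundary crossing probabilities for the Wiener process and sample sums}, Ann. Math. Statist. 41 (1970).
\bibitem{Sav} G.~Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014).
\bibitem{SV} S.~Schulz, I.~Y.~Violo, \emph{Regularity for quasilinear elliptic equations in metric measure spaces}, arXiv:2510.27564.
\bibitem{St} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I}, Acta Math. 196 (2006).
\end{thebibliography}}

\end{document}
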